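# Exact TAP variational principle and thermodynamic homogeneity in $n$-component spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Thouless–Anderson–Palmer (TAP) functional of an $n$-component spin glass, with local magnetizations and a matrix of averaged susceptibilities as variables, gives the exact free energy at every temperature. The single-spin distribution is arbitrary with bounded support. The functional must be maximized over an explicit stability domain, which is precisely the domain where the Onsager loop term is correct. The maximum is reached, to leading order, at approximate solutions of the TAP equations. The proof does not use the Parisi formula. For real replicas we show that the stable TAP free energy is thermodynamically homogeneous and that the equilibrium inter-replica susceptibilities vanish with the inter-replica coupling.

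## I. INTRODUCTION

Mean-field spin glasses can be described either by overlaps averaged over the disorder or by local magnetizations in a fixed sample. The second description goes back to Thouless, Anderson, and Palmer [1]. Their free energy comes from a resummed expansion and is meaningful only on a restricted set of magnetizations [2]. For vector spins the reaction field also involves a matrix of local susceptibilities [3].

Janiš and Zdeborová [4] summed tree and one-loop diagrams for general $n$-component spins and obtained a functional of the magnetizations and the averaged susceptibility matrix. They proposed a generalized de Almeida–Thouless (AT) condition for its stability. They then replicated the spins to test thermodynamic homogeneity, and attributed the hierarchy of order parameters to the inter-replica susceptibilities. Their derivation is diagrammatic. It leaves open where the functional is valid and whether it gives the true low-temperature free energy.

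Rigorous answers exist for special spins. Chen and Panchenko [5] and Chen, Panchenko, and Subag [6] proved TAP representations for Ising spins at all temperatures, using the Parisi formula. Corollary 3 of Ref. 6 is the Ising precedent of our main result. Spherical spins were treated by Belius and Kistler [7] and Subag [8], and spherical vector spins by Belius, Fröber, and Ko [9]. For general vector spins the limiting free energy is known through formulas of the Parisi type [10–12]. To our knowledge no TAP representation has been proved for them, even in the XY, Heisenberg, or Potts cases.

Our aim is to prove such a representation for the functional of Ref. 4, with its exact stability condition, and to determine the role of the inter-replica susceptibilities. The main step turns homogeneity into a tool. We enlarge a pure state by a small fraction of new spins and use extensivity to compute its free energy.

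Several ingredients are borrowed. Concentration through many orthogonal replicas is Subag's idea [6,8]. The interpolations are those of Guerra and Toninelli [13,14], and adding spins is the cavity method [15]. The planted bound in Sec. III B adapts an argument of El Alaoui and Krzakala [16]. The use of Ehrhard's inequality [17] for lower tails follows Paouris and Valettas [18] and, in spin glasses, Chen [19].

Section II defines the models and states the results. We evaluate the loop contribution and derive the lower bound in Sec. III. Section IV establishes homogeneity, which is used in Sec. V to construct an equilibrium state. Real replicas are treated in Sec. VI. We discuss stability and the meaning of the order parameters in Sec. VII and conclude in Sec. VIII.

## II. MODELS AND FREE-ENERGY FUNCTIONALS

The spins $S_i\in\mathbb R^n$ have an a priori probability distribution $P$ with bounded support, which we rescale into the unit ball. External fields and all other one-site terms are included in $P$. With independent standard Gaussians $g_{ij}$ and $\beta>0$ we set

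$$
H(S)=\frac{\beta}{\sqrt{2N}}\sum_{i,j=1}^N g_{ij}\,S_i\cdot S_j,\qquad
Z(w)=\int e^{H(S)+w\cdot S}\,dP^{\otimes N},\qquad Z=Z(0). \tag{1}
$$

Dots and $|\cdot|$ denote Euclidean products and norms, also for matrices and whole configurations. With the overlap matrix $R(u,v)=N^{-1}\sum_i u_iv_i^{\mathsf T}$,

$$
\mathbb E\,H(u)H(v)=\tfrac12\beta^2N\,|R(u,v)|^2 . \tag{2}
$$

Constants $C,c>0$ depend only on $\beta$ and $n$. "With high probability" means with probability tending to one as $N\to\infty$. The operator norm of $g$ is at most $3\sqrt N$ with high probability and in expectation. Hence $H$ is $C\sqrt N$-Lipschitz on the ball $|u|\le2\sqrt N$. We also use Gaussian concentration: if a centered Gaussian field $X$ has variance at most $V$, then $\ln\int e^X$ deviates from its mean by more than $t$ with probability at most $2e^{-t^2/4V}$.

A *state* is a product measure $Q=\otimes_iQ_i$ on the spins. Let $M_i$ and $\chi_i$ be the mean and covariance of $Q_i$, let $\bar\chi=N^{-1}\sum_i\chi_i$, and let $D$ denote relative entropy. The TAP functional, in units of $-\beta F$, is

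$$
T(Q)=H(M)-\sum_iD(Q_i\|P)+\tfrac14\beta^2N|\bar\chi|^2 . \tag{3}
$$

For a symmetric matrix $\chi$ and a vector $m$ in the relative interior of the convex hull of the support of $P$, define

$$
dQ_{m,\chi}=\exp\{y\cdot(S-m)+\tfrac12\beta^2(S-m)\cdot\chi(S-m)-s(m,\chi)\}\,dP . \tag{4}
$$

Here $y$ makes the mean equal to $m$, and $s$ normalizes. For $Q=\otimes_iQ_{M_i,\chi}$ we have

$$
\Phi(M,\chi):=H(M)+\sum_is(M_i,\chi)-\tfrac14\beta^2N|\chi|^2=T(Q)-\tfrac14\beta^2N|\chi-\bar\chi|^2 . \tag{5}
$$

Let $Q_i^*$ be the measure (4) with $m=M_i$ but with $y$ replaced by the Weiss field $\nabla_iH(M)$. Using its normalization in place of $s$ in Eq. (5) gives

$$
\Phi^*(M,\chi)=\Phi(M,\chi)+\sum_iD(Q_{M_i,\chi}\|Q_i^*). \tag{6}
$$

Since $M\cdot\nabla H(M)=2H(M)$, the function $\Phi^*$ is exactly $-\beta$ times the generalized TAP free energy of Ref. 4, Sec. III B. The TAP equations are $Q_{M_i,\chi}=Q_i^*$ and $\chi=\bar\chi$.

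To define stability, write $v_i=S_i-M_i$. For a positive semidefinite matrix $q$ and a standard Gaussian $z\in\mathbb R^n$ put

$$
\ell_i(q,z)=\int e^{z\cdot q^{1/2}v_i-\frac12v_i\cdot qv_i}\,dQ_i,\qquad
\psi_i(q)=\mathbb E_z\,\ell_i\ln\ell_i,\qquad \psi_Q=\frac1N\sum_i\psi_i . \tag{7}
$$

Thus $\psi_i(q)$ is the relative entropy of $q^{1/2}v_i+z$ with respect to $z$. We call $Q$ *stable* if

$$
\psi_Q(q)\le\frac{|q|^2}{4\beta^2}\quad\text{for all }q\succeq0 . \tag{8}
$$

The violation is measured by $\Delta_\beta(Q)=\sup_q[\psi_Q(q)-|q|^2/4\beta^2]\ge0$. Condition (8) involves only single-site integrals and does not contain the disorder.

**Theorem 1.** *For every $n$, $P$, $\beta$, and $\eta>0$, the following hold with high probability.*

*(a) Every stable state satisfies $T(Q)\le\ln Z+\eta N$.*

*(b) There is a pair $(M,\chi)$ such that $\otimes_iQ_{M_i,\chi}$ is stable and*

$$
\Phi(M,\chi)\ge\ln Z-\eta N,\qquad|\chi-\bar\chi|\le\eta,\qquad\frac1N\sum_iD(Q_{M_i,\chi}\|Q_i^*)\le\eta .
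$$

Consequently, in probability,

$$
\ln Z=\sup_{Q\ \rm stable}T(Q)+o(N)=\sup_{(M,\chi)\ \rm stable}\Phi(M,\chi)+o(N). \tag{9}
$$

By Eq. (6), $\Phi^*$ also equals $\ln Z+o(N)$ at a stable approximate solution of the TAP equations.

A system of $\nu$ real replicas is the model (1) with spins $(S^1_i,\dots,S^\nu_i)\in\mathbb R^{n\nu}$. Its a priori measure is proportional to $\exp\{-\beta\sum_{a<b}\mu^{ab}S^a\cdot S^b\}P^{\otimes\nu}$, and we denote its partition function by $Z_\mu$. For a state of this system, let $Q^a$ be the marginal of replica $a$ and let $\chi^{ab}$ be the blocks of $\bar\chi$. Constants may now depend on $\nu$.

**Theorem 2.** *If $Q$ is a stable state of the replicated system, then each $Q^a$ is stable. At $\mu=0$, uniformly in such $Q$,*

$$
T(Q)\le\sum_aT(Q^a)-\tfrac14\beta^2N\sum_a\Big(\sum_{b\ne a}|\chi^{ab}|^2\Big)^2+o(N). \tag{10}
$$

*For any $\mu$ and $\eta>0$, with high probability, every stable state with $T(Q)\ge\ln Z_\mu-\eta N$ obeys*

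$$
|\chi^{ab}|^4\le C(\eta+|\mu|)\quad(a\ne b),\qquad T(Q^a)\ge\ln Z-C(\eta+|\mu|)N . \tag{11}
$$

## III. LOOP CONTRIBUTION AND LOWER BOUND

### A. The stability function

Convexity of relative entropy gives $0\le\psi_i(q)\le C|q|$. Since $v_i$ is centered and bounded, $\|\ell_i-1\|_{L^3}\le C|q|$ for $|q|\le1$. With an independent copy $v_i'$,

$$
\mathbb E_z(\ell_i-1)^2=\mathbb E\,e^{v_i\cdot qv_i'}-1=\tfrac12\operatorname{tr}(q\chi_iq\chi_i)+O(|q|^3).
$$

Also $|\ell\ln\ell-(\ell-1)-\frac12(\ell-1)^2|\le C|\ell-1|^3$ for $\ell\ge0$. Therefore, uniformly in $Q_i$,

$$
\psi_i(q)=\tfrac14\operatorname{tr}(q\chi_iq\chi_i)+O(|q|^3). \tag{12}
$$

We need two consequences.

(S1) If $\Delta_\beta(Q)\le\eta\le1$, then $\psi_Q(q)\le(1/4\beta^2+C\eta^{1/3})|q|^2$ for all $q$. For $|q|\ge\eta^{1/3}$ this is immediate. For smaller $q$, use Eq. (12) to compare with the matrix of norm $\eta^{1/3}$ on the same ray.

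(S2) The ratio $\psi_i(q)/|q|^2$ is uniformly continuous in $Q_i$ for the weak topology, uniformly in $q\ne0$. Equation (12) handles small $q$, the linear bound handles large $q$, and compactness handles the rest.

### B. Gaussian interpolation

The Onsager term in Eq. (3) is half the variance of $H(v)$ at self-overlap $\bar\chi$. Its accuracy is therefore measured by

$$
L=\int e^{H(v)-\frac12\operatorname{Var}H(v)}\,dQ,\qquad\mathbb EL=1 .
$$

**Lemma 1.** *For every state and $N\ge2$,*

$$
\mathbb E\ln L\le-cN\Delta_\beta(Q)^2,\qquad\mathbb E[L\ln L]\le N\Delta_\beta(Q)+C\sqrt{N\ln N}. \tag{13}
$$

*Proof.* Define $L_t$ like $L$, with $H(v)$ replaced by $\sqrt t\,H(v)+\sqrt{1-t}\sum_iz_i\cdot q^{1/2}v_i$. Then $L_1=L$ and $L_0=\prod_i\ell_i$. Since $\frac12\beta^2|R|^2-q\cdot R\ge-|q|^2/2\beta^2$, Gaussian integration by parts gives, for $0<x<1$,

$$
\frac d{dt}\mathbb E\ln L_t\le\frac{N|q|^2}{4\beta^2},\qquad
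\frac d{dt}\ln\mathbb EL_t^x\le x(1-x)\frac{N|q|^2}{4\beta^2}. \tag{14}
$$

These bounds hold for any finite positive measure in place of $Q$.

Take $q$ attaining $\Delta_\beta(Q)$. It satisfies $|q|\le C$, so $x^{-1}\ln\mathbb E\ell_i^x=-(1-x)\psi_i(q)+O((1-x)^2)$ for $x\ge\frac12$. Hence

$$
\mathbb E\ln L\le x^{-1}\ln\mathbb EL^x\le N[-(1-x)\Delta_\beta+C(1-x)^2].
$$

The choice $1-x=c\Delta_\beta$ proves the first bound.

For the second, a Gaussian shift gives, with $v^*$ sampled from $Q$,

$$
\mathbb E[L\ln L]=\mathbb E_{v^*}\mathbb E\ln\int e^{H(v)-\frac12\operatorname{Var}H(v)+\frac12\beta^2N|R(v,v^*)|^2}\,dQ(v).
$$

Split the integral according to $R(v,v^*)\approx m$, where $m$ runs over a matrix grid of mesh $1/N$. There are polynomially many pieces. By concentration we may keep the piece with the largest expectation, at a cost $C\sqrt{N\ln N}$.

On this piece replace $\frac12|R|^2$ by $m\cdot R-\frac12|m|^2$, and then drop the restriction. Write the polar decomposition $\beta^2m=qU$ with $U$ orthogonal. The first bound in Eq. (14) shows that the contribution is at most

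$$
\sum_i\mathbb E_z\ln\ell_i(q,\,z+q^{1/2}Uv_i^*)-\frac{N|q|^2}{4\beta^2}+C .
$$

The summands are independent and bounded. Hoeffding's inequality replaces them by their means, uniformly on the grid, at a further cost $C\sqrt{N\ln N}$.

Since $\mathbb E_z\ell_i=1$, the mean of summand $i$ is at most the relative entropy of $z+q^{1/2}Uv_i^*$ with respect to $z$. By rotation invariance this equals $\psi_i(U^{\mathsf T}qU)$. As $|U^{\mathsf T}qU|=|q|$, the claim follows. ∎

### C. Uniformity in the magnetizations

The magnetizations will depend on the disorder. We therefore need a lower-tail bound that survives a union over exponentially many states.

**Lemma 2.** *Let $Q$ be stable, let $Q(B)\ge\frac12$, and define $L_B$ like $L$ with $Q(\cdot|B)$ in place of $Q$. For all $\delta,A>0$ and large $N$, uniformly in $Q$ and $B$,*

$$
\mathbb P(\ln L_B\le-\delta N)\le e^{-AN}.
$$

*Proof.* Lemma 1 and $L_B\le2L$ give $\mathbb E[L_B\ln L_B]=o(N)$. Under the probability measure $L_B\,d\mathbb P$, the event $\{L_B\ge\frac12\}$ has probability at least $\frac12$. The entropy inequality then gives $\mathbb P(L_B\ge\frac12)\ge e^{-o(N)}$.

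Let $h(s)$ be the standard Gaussian quantile of $\mathbb P(\ln L_B\le s)$. The function $\ln L_B$ is convex in $g$, so $h$ is concave by Ehrhard's inequality [17,18]. We have just shown $h(-1)\le o(\sqrt N)$. Markov's inequality gives $h(aN)\ge\sqrt{aN}$ for any fixed $a>0$ and large $N$. By concavity,

$$
h(-\delta N)\le-(1-o(1))\,\delta\sqrt{N/a}.
$$

It remains to take $a$ small. ∎

**Proposition.** *For every $\eta>0$, with high probability, all stable $Q$ and all $|w|\le\sqrt N$ satisfy*

$$
\ln Z(w)\ge T(Q)+w\cdot M-\eta N . \tag{15}
$$

*Proof.* Fix a small $\theta>0$. Replacing $\beta$ by $\beta'=(1-\theta)\beta$ changes both sides by at most $C\theta N$.

Partition the unit ball into finitely many small cells. Replace each $Q_i$ by $\sum_{\rm cells}\pi_i({\rm cell})P(\cdot|{\rm cell})$, where $\pi_i$ approximates the cell probabilities of $Q_i$ and belongs to a fixed finite net of the simplex. Coarse graining does not increase relative entropy. For fine enough cells and net, the right-hand side of Eq. (15) therefore decreases by at most $\theta N$. By (S2), the new state is stable at $\beta'$.

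It thus suffices to work at $\beta'$ with stable states whose factors lie in a finite family. For such a state and a vector $b$ with $|b|\le C\sqrt N$, let $B$ be the set on which

$$
|b\cdot v|\le\theta N,\qquad|R(v,v)-\bar\chi|\le\theta,\qquad\ln\frac{dQ}{dP^{\otimes N}}\le\sum_iD(Q_i\|P)+\theta N .
$$

Chebyshev's inequality gives $Q(B)\ge\frac12$ for large $N$. Let $b$ run over a net of mesh $\theta\sqrt N$. The number of pairs $(Q,b)$ is exponential in $N$, so Lemma 2 gives $\ln L_B\ge-\theta N$ for all of them with high probability.

Now use the identity $H(M+v)=H(M)+\nabla H(M)\cdot v+H(v)$ and choose $b$ close to $\nabla H(M)+w$. Restricting $Z(w)$ to $B$ gives

$$
\ln Z(w)\ge T(Q)+w\cdot M+\ln L_B-C\theta N .\qquad∎
$$

The case $w=0$ is Theorem 1(a).

## IV. HOMOGENEITY OF THE FLUCTUATION FREE ENERGY

Fix a center $M$ with $|M_i|\le1$ and a matrix $\chi$ with $|\chi|\le4$. Take $k$ configurations and write $v^l=S^l-M$. Let $B(M,\chi,\delta)$ be the set on which

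$$
|R(v^l,v^l)-\chi|\le\delta,\qquad|R(v^l,v^{l'})|\le\delta\quad(l\ne l').
$$

We define

$$
f(M,\chi,\delta)=\frac1{kN}\ln\int_{B(M,\chi,\delta)}e^{\sum_lH(v^l)}\,dP^{\otimes kN},\qquad\bar f=\mathbb Ef . \tag{16}
$$

A random argument of $\bar f$ is always inserted after the expectation is taken. Tolerances are small throughout.

**Lemma 3.** *Let $k\ge1/\delta$ and $e(\delta)=C\sqrt{\delta\ln(1/\delta)}$. With high probability, for all $M$ and $\chi$,*

$$
f(M,\chi,\delta)\le\bar f(M,\chi,C\delta)+e(\delta),\qquad\bar f(M,\chi,\delta)\le f(M,\chi,C\delta)+e(\delta).
$$

*Proof.* Moving $M$ by $\delta\sqrt N$ and $\chi$ by $\delta$ enlarges the tolerance by at most $C\delta$. It changes the exponent by at most $CkN\delta$. So it suffices to treat a net of $(C/\delta)^{nN+n^2}$ points.

On the band the exponent has variance at most $CN(k+k^2\delta^2)\le Ck^2N\delta$. Hence $\mathbb P(|f-\bar f|>t)\le2e^{-cNt^2/\delta}$, and a union bound finishes the proof. ∎

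The next lemma says that $\bar f$ is intensive. It depends on the distribution of the magnetizations and not on the volume.

**Lemma 4.** *Fix $A$, $\delta\le\rho$, and $k\le C/\delta$. Let $M$ and $M'$ be centers in systems of sufficiently large sizes $N$ and $N'$. Suppose that their empirical distributions are within quadratic Wasserstein distance $\rho$, and that $\bar f(M',\chi,\delta)\ge-A$. Then*

$$
\bar f(M',\chi,\delta)\le\bar f(M,\chi,C\rho)+C\rho .
$$

*Proof.* Consider a system made of blocks of sizes $N_b$. The product of the block bands lies in the band of the whole system, because the constraints are convex. Convexity also gives $N|R|^2\le\sum_bN_b|R_b|^2$ for every overlap.

Thus the covariance of $\sum_lH(v^l)$ in the whole system is at most that of the sum of independent block Hamiltonians. On the product of bands the two variances differ by at most $Ck^2\delta^2N$. Gaussian interpolation [14] shows that $\bar f$ of the whole system is at least the weighted mean over the blocks, minus $Ck\delta^2\le C\delta$.

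Suppose the lemma fails along a sequence with $N,N'\to\infty$. Pass to a subsequence along which $\chi$, the empirical distribution of $M'$, and $\bar f(M',\chi,\delta)$ converge. Fix one member $M'_*$, of size $N_*$, for which all three are within $\rho$ of their limits.

For $N\gg N_*$, tile the $N$ sites with copies of $M'_*$. Fewer than $N_*$ sites are left over. Integrating their spins freely changes the tolerance and $\bar f$ by $o(1)$. After a permutation of sites, the tiled center is within $C\rho\sqrt N$ of $M$. The block inequality and the shift of centers used in Lemma 3 then give the claimed bound, a contradiction. ∎

## V. CONSTRUCTION OF AN EQUILIBRIUM STATE

We now prove Theorem 1(b). The small parameters are chosen in the order $\lambda$, $\theta=c\lambda$, $\varepsilon$, $\delta$, and $N$ is taken large last. We set $k=\lceil1/\delta\rceil$. The symbol $\omega$ denotes errors that vanish when $N\to\infty$ and then $\delta\to0$, with the other parameters fixed. All statements hold with high probability.

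### A. Selection of a pure state

Let $w$ maximize $\ln Z(w)-|w|^2/2\lambda$. This is the Hubbard–Stratonovich saddle point for infinitely many weakly attracting replicas. The Gibbs mean in the field $w$ is $M=w/\lambda$, so $|w|\le\lambda\sqrt N$. With $v=S-M$, maximality gives

$$
\ln\langle e^{u\cdot v}\rangle_w=\ln Z(w+u)-\ln Z(w)-u\cdot M\le\frac{|u|^2}{2\lambda}\quad\text{for all }u. \tag{17}
$$

Divide the values of $R(v,v)$ into cells of diameter $1/N$. Some cell has Gibbs weight at least $N^{-C}$. Let $G$ be the Gibbs measure conditioned on it, and let $\chi\succeq0$ be a value of $R(v,v)$ in it. Each entry of $R(v,v')$ is linear in $v$, so Eq. (17) implies

$$
G^{\otimes2}\big(|R(v,v')|>t\big)\le N^Ce^{-c\lambda t^2N}. \tag{18}
$$

Define $\tau$ by $\ln Z(w)=H(M)+w\cdot M+N\tau$. Then $|\tau|\le C$, and

$$
e^{N\tau}=\int e^{H(v)+b\cdot v}\,dP^{\otimes N},\qquad b=\nabla H(M)+w,\qquad|b|\le C\sqrt N . \tag{19}
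$$

On a band of tolerance $\rho\ge\delta$ we have $|\sum_lv^l|\le Ck\sqrt{\rho N}$, so the linear terms nearly cancel. Taking the $k$th power of Eq. (19) and restricting to the band gives

$$
f(M,\chi',\rho)\le\tau+C\sqrt\rho\qquad\text{for every }\chi'. \tag{20}
$$

We shall twice add fresh Gaussian couplings to this state, using the following observation. Let $X$ be a centered Gaussian field, independent of a probability measure $G'$, with $\frac12\operatorname{Var}X=N\kappa+O(N\delta)$ on its support and $\kappa\le C$. Suppose that $\int e^{\operatorname{Cov}X}\,dG'^{\otimes2}\le N^C$. Suppose also that the part of this integral coming from pairs with overlap exceeding $\delta$ is exponentially small. Then

$$
\int_{\text{mutual overlaps}\,\le\,\delta}e^{\sum_lX(v^l)}\,dG'^{\otimes k}\ge e^{kN(\kappa-C\delta)} . \tag{21}
$$

Indeed, the Paley–Zygmund inequality gives $\int e^{X-\frac12\operatorname{Var}X}dG'\ge\frac12$ with probability at least $N^{-C}$. By concentration this integral is at least $e^{-o(N)}$ with high probability. Markov's inequality then shows that pairs with a large overlap have vanishing weight in the reweighted measure. So $k$ independent samples from it satisfy the constraints with probability at least $\frac12$, which proves Eq. (21).

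### B. Upper bound with an instability penalty

Take $G'=G$ and $X=\sqrt\theta H'$, where $H'$ is an independent copy of $H$. For $\theta=c\lambda$ with $c$ small, Eq. (18) verifies the hypotheses of Eq. (21). The sum $H+X$ is the Hamiltonian at $\beta_\theta=\beta\sqrt{1+\theta}$.

Equation (19) gives $e^{H(v)}dP^{\otimes N}\ge N^{-C}e^{N\tau-b\cdot v}dG$. The linear terms again cancel on the band. With Lemma 3 we obtain

$$
\bar f_{\beta_\theta}(M,\chi,C\delta)\ge\tau+\tfrac14\theta\beta^2|\chi|^2-\omega . \tag{22}
$$

We next build the trial state. Put $K=\delta^{-1/4}$ and

$$
a_i(y)=\ln\int e^{y\cdot v_i+\frac12\beta^2v_i\cdot\chi v_i}\,dP .
$$

Let $y_i$ minimize $a_i(y)+|y|^2/2K$, let $Q_i$ be the corresponding tilted measure, and write $a_i=a_i(y_i)$. The mean of $Q_i$ is $M_i'=M_i-y_i/K$. Hence $|y_i|\le2K$ and $Q_i=Q_{M_i',\chi}$. With $s_i=s(M_i',\chi)$, direct calculation gives

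$$
s_i=-D(Q_i\|P)+\tfrac12\beta^2\chi\cdot\chi_i,\qquad
a_i=s_i-\frac{|y_i|^2}K+\frac{\beta^2\,y_i\cdot\chi y_i}{2K^2}\le s_i, \tag{23}
$$

where the inequality holds for small $\delta$. Bars on $a$ and $s$ will denote site averages.

Change the measure in Eq. (16) from $P$ to $Q$. On the band, $|y\cdot\sum_lv^l|\le CkNK\sqrt\delta=kN\omega$. Dropping the mutual constraints, we find

$$
\bar f_{\beta_\theta}(M,\chi,C\delta)\le\bar a-\tfrac12\beta^2|\chi|^2+\frac1N\mathbb E\ln\int_{|R(v,v)-\chi|\le C\delta}e^{H_{\beta_\theta}(v)}\,dQ+\omega . \tag{24}
$$

The expectation here is over independent couplings, with $M$, $\chi$, and $Q$ frozen.

By Jensen's inequality the integral term is at most $C$. Equations (22) and (24) then give $\bar a\ge-C$, and Eq. (23) yields

$$
\frac1N\sum_i\Big[D(Q_i\|P)+\frac{|y_i|^2}K\Big]\le C,\qquad|M'-M|\le C\delta^{1/8}\sqrt N . \tag{25}
$$

We may therefore recenter $v$ at $M'$ in Eq. (24), at a cost $\omega$. By Lemma 1 the integral term is at most $\frac14\beta_\theta^2|\chi|^2-c\Delta_{\beta_\theta}(Q)^2+\omega$. Comparison with Eq. (22) gives

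$$
\tau\le\bar s-\tfrac14\beta^2|\chi|^2-c\,\Delta_{\beta_\theta}(Q)^2+\omega . \tag{26}
$$

### C. Cavity step

We now show that $\tau$ cannot be much smaller than $\bar s-\frac14\beta^2|\chi|^2$. Choose a subset $I$ of $\varepsilon N$ sites, ignoring rounding. We require the averages of $\chi_i$ and $s_i$ over $I$, and the empirical distribution of $M_i'$ over $I$, to agree with those over all sites up to $o(1)$. A random subset has this property, since these quantities are bounded for fixed $\delta$.

For each $i\in I$ add a new site with center $M_i'$ and spin distribution $Q_i$. Denote the new centered spins by $u$, and their overlap, normalized by $\varepsilon N$, by $R_1$. Condition their product measure $Q_I$ on

$$
|R_1(u,u)-\bar\chi|\le\delta,\qquad\ln\frac{dQ_I}{dP^{\otimes I}}\le\sum_{i\in I}D(Q_i\|P)+\delta N .
$$

This event has probability tending to one. Let $G'$ be the product of $G$ with the conditioned measure.

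Extend the sum in Eq. (1) to the new sites with fresh couplings, keeping the prefactor. The result is the model with $N^+=(1+\varepsilon)N$ sites at $\beta^+=\beta\sqrt{1+\varepsilon}$. Its Hamiltonian is $H(v)+X(v,u)$, where

$$
\operatorname{Cov}X=\tfrac12\beta^2N\big(2\varepsilon R\cdot R_1+\varepsilon^2|R_1|^2\big)
\le\tfrac12\beta^2N\big(\sqrt\varepsilon\,|R|^2+2\varepsilon^{3/2}|R_1|^2\big). \tag{27}
$$

For two independent samples, Hoeffding's inequality gives $G'^{\otimes2}(|R_1|>t)\le Ce^{-c\varepsilon t^2N}$. Together with Eq. (18), this verifies the hypotheses of Eq. (21), for both $R$ and $R_1$, when $\varepsilon\le c\lambda^2$. By Eq. (27), $\kappa\ge\frac12\varepsilon\beta^2\chi\cdot\bar\chi$.

Let $M^+$ be the enlarged center and $\chi^+=(\chi+\varepsilon\bar\chi)/(1+\varepsilon)$. Returning from $G'$ to the a priori measure, the old spins contribute $\tau$, as in Eq. (22). The entropy of the new spins and $\kappa$ contribute at least $\varepsilon\bar s$, by Eq. (23). Lemma 3 for the enlarged system gives

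$$
(1+\varepsilon)\,\bar f_{\beta^+}(M^+,\chi^+,C\delta)\ge\tau+\varepsilon\bar s-\omega . \tag{28}
$$

We now bound the left-hand side from above. The Hamiltonian at $\beta^+$ is the one at $\beta$ plus an independent Gaussian field. Applying Jensen's inequality to that field on the band,

$$
\bar f_{\beta^+}(M^+,\chi^+,C\delta)\le\bar f_\beta(M^+,\chi^+,C\delta)+\tfrac14\varepsilon\beta^2|\chi^+|^2+\omega . \tag{29}
$$

By Eq. (25), the empirical distributions of $M^+$ and $M$ are within $\rho=C\delta^{1/8}$. Equations (25), (28), and (29) also bound $\bar f_\beta(M^+,\chi^+,C\delta)$ from below by a constant. Lemma 4, Lemma 3, and Eq. (20), in this order, give

$$
\bar f_\beta(M^+,\chi^+,C\delta)\le\bar f_\beta(M,\chi^+,C\rho)+\omega\le f_\beta(M,\chi^+,C\rho)+\omega\le\tau+\omega . \tag{30}
$$

Combine Eqs. (28)–(30), use $|\chi^+-\chi|\le C\varepsilon$, and divide by $\varepsilon$. The result is

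$$
\bar s-\tfrac14\beta^2|\chi|^2\le\tau+C\varepsilon+\omega . \tag{31}
$$

Equations (26) and (31) force $\Delta_{\beta_\theta}(Q)^2\le C\varepsilon+\omega$. For $\varepsilon$ small in terms of $\theta$, and then $\delta$ small, (S1) gives

$$
\psi_Q(q)\le\frac{|q|^2}{4\beta^2(1+\theta/2)}\quad\text{for all }q\succeq0 . \tag{32}
$$

Thus $Q$ is stable, with a margin independent of $\delta$. Equations (25) and (26) also give

$$
\ln Z(w)\le\Phi(M',\chi)+w\cdot M'+\omega N . \tag{33}
$$

Since $|w|\le\lambda\sqrt N$, we conclude that $\Phi(M',\chi)\ge\ln Z-(2\lambda+\omega)N$.

### D. TAP equations

Comparison of Eq. (33) with Eqs. (5) and (15) shows that $|\chi-\bar\chi|\le\omega$.

Let $\hat Q_i$ be the measure (4) with $m=M_i'$, with $\bar\chi$ in place of $\chi$, and with $y=\nabla_iH(M')+w_i$. Put $Q_i^t=(1-t)Q_i+t\hat Q_i$, and let $M^t$ be its mean. By Eq. (32) and (S2), $Q^t$ is stable for $t\le t_0(\theta)$.

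Expand the energy and Onsager terms to first order in $t$, and use convexity of relative entropy. This gives

$$
T(Q^t)+w\cdot M^t\ge T(Q)+w\cdot M'+t\sum_iD(Q_i\|\hat Q_i)-Ct^2N .
$$

By Eqs. (15), (33), and (5), the left-hand side is at most $T(Q)+w\cdot M'+\omega N$. Hence

$$
\frac1N\sum_iD(Q_i\|\hat Q_i)\le Ct+\frac\omega t .
$$

The logarithmic densities of $\hat Q_i$ and $Q_i^*$ differ by at most $C(|w_i|+|\chi-\bar\chi|)$. The site average of this difference is at most $C\lambda+\omega$. Taking $\lambda$ and $t$ small, and then $\varepsilon$ and $\delta$, proves Theorem 1(b) with the pair $(M',\chi)$. ∎

## VI. REAL REPLICAS

We turn to Theorem 2. Restricting $q$ in Eq. (8) to one diagonal block shows that each $Q^a$ is stable. At $\mu=0$, Eq. (3) gives

$$
T(Q)-\sum_aT(Q^a)=-J+\tfrac12N\sum_ad_a,\qquad J=D\big(Q\,\big\|\otimes_aQ^a\big), \tag{34}
$$

where $c_{ab}=\frac12\beta^2|\chi^{ab}|^2$ and $d_a=\sum_{b\ne a}c_{ab}$. We need a lower bound on $J$.

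Write $H(v^a)=g\cdot\phi(v^a)$. Sample $v$ from $Q$ and observe $Y=g+\sum_a\phi(v^a)$ with independent Gaussian noise $g$. The density of $Y$ relative to the standard Gaussian measure $\gamma$ is the function $L$ of the replicated system. Lemma 1 and stability therefore give $D({\rm law}\,Y\|\gamma)=o(N)$. By Eq. (2),

$$
\mathbb E\,\phi(v^a)\cdot\phi(v^b)=Nc_{ab}+O(1).
$$

Let $\mathcal I$ denote mutual information. The Gaussian relative entropy formula gives

$$
\mathcal I(v;Y)\le\tfrac12\mathbb E\Big|\sum_a\phi(v^a)\Big|^2=\tfrac12N\sum_a(c_{aa}+d_a)+O(1).
$$

For a single replica,

$$
\mathcal I(v^a;Y)=\mathbb E\,D\big({\rm law}(Y|v^a)\,\|\,\gamma\big)-D({\rm law}\,Y\|\gamma).
$$

We bound the first term by the variational formula for relative entropy, with the test function $t\,Y\cdot\phi(v^a)$. Taking $t=1+2d_a/\beta^2$ and using $c_{aa}\le\beta^2/2$,

$$
\frac{\mathcal I(v^a;Y)}N\ge t(c_{aa}+d_a)-\tfrac12t^2c_{aa}-o(1)\ge\tfrac12c_{aa}+d_a+\frac{d_a^2}{\beta^2}-o(1).
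$$

The quantity $J+\mathcal I(v;Y)-\sum_a\mathcal I(v^a;Y)$ is the averaged relative entropy of the conditional law of $v$ given $Y$ with respect to the product of its marginals. It is therefore nonnegative, and

$$
J\ge N\sum_a\Big(\tfrac12d_a+\frac{d_a^2}{\beta^2}\Big)-o(N).
$$

Inserting this in Eq. (34) proves Eq. (10).

Switching on $\mu$ changes $T$ and the logarithm of the partition function by at most $C|\mu|N$. At $\mu=0$ the latter equals $\nu\ln Z$. Theorem 1(a) gives $T(Q^a)\le\ln Z+o(N)$ for each $a$. Equation (10) then implies both parts of Eq. (11). ∎

## VII. STABILITY AND INTERPRETATION OF THE ORDER PARAMETERS

Lemmas 1 and 2 show that Eq. (8) is the exact condition for the one-loop term. For stable states, $\ln L=o(N)$ in probability. If $\Delta_\beta$ stays away from zero, the Onsager term overestimates the fluctuation contribution by an extensive amount.

By Eq. (12), the small-$q$ part of Eq. (8) says that the map

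$$
\mathcal L(X)=\frac{\beta^2}N\sum_i\chi_iX\chi_i \tag{35}
$$

on symmetric matrices has spectral radius at most one. Here we use that $\mathcal L$ is self-adjoint and preserves positivity, so it has a positive semidefinite leading eigenvector. For $n=1$ this is Plefka's condition [2].

The generalized AT condition of Ref. 4 requires the eigenvalues of $\mathcal L(1)=\beta^2N^{-1}\sum_i\chi_i^2$ to be at most one. This implies the local condition but is stronger. For example, let half of the spins fluctuate symmetrically between $\pm e_1$ and half between $\pm e_2$, for unit vectors with $e_1\cdot e_2=r\in(0,1)$. The spectral radius of $\mathcal L$ is then $\beta^2(1+r^2)/2$, while the largest eigenvalue of $\mathcal L(1)$ is $\beta^2(1+r)/2$.

Neither local condition guarantees the loop term. Let $n=1$, and let each spin equal $\pm1$ with probability $p/2$ each and $0$ otherwise. At $\beta=1/p$ both local conditions hold. However, $\psi_i(q)$ is at least $qp/2$ minus the entropy of the spin. For $q=1/p$ and small $p$ this is close to $\frac12$, whereas $q^2/4\beta^2=\frac14$.

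On the domain (8), replication causes no inhomogeneity. By Eq. (9), the maximal TAP value of $\nu$ uncoupled replicas is $\nu$ times that of one system, up to $o(N)$, at every temperature. The mean overlap in a state decomposes as $R(M^a,M^b)+\chi^{ab}$. Theorem 2 shows that the second part vanishes in equilibrium as $\mu\to0$. For an integer number of real replicas, any hierarchy in the equilibrium TAP overlaps must therefore reside in the magnetizations.

This differs from the interpretation proposed in Ref. 4, although it agrees with the finding there that the two-replica solution with nonzero overlap susceptibility is unstable. Our result does not concern the formal continuation to replication factors below one, by which that paper recovers the Parisi functional.

## VIII. CONCLUSIONS

The TAP functional with a matrix of averaged susceptibilities is an exact variational free energy for all $n$-component models (1), at every temperature and for any one-site interaction. Its domain is the single-site condition (8), and the equilibrium value is reached at stable approximate solutions of the TAP equations. Thermodynamic homogeneity drives the proof: a pure state can be enlarged at the one-loop rate, and extensivity then forces its whole fluctuation free energy to take the one-loop value.

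For real replicas, the same stability condition restores homogeneity and removes the inter-replica susceptibilities in the limit of zero coupling. We have treated two-spin interactions, and Lemma 4 uses the convexity of the covariance (2). Nonconvex interactions are not covered by this argument.

## References

1. D. J. Thouless, P. W. Anderson, and R. G. Palmer, Philos. Mag. **35**, 593 (1977).
2. T. Plefka, J. Phys. A **15**, 1971 (1982).
3. A. J. Bray and M. A. Moore, J. Phys. C **14**, 2629 (1981).
4. V. Janiš and L. Zdeborová, *Thermodynamic origin of order parameters in mean-field models of spin glasses*, arXiv:cond-mat/0504132.
5. W.-K. Chen and D. Panchenko, Commun. Math. Phys. **362**, 219 (2018).
6. W.-K. Chen, D. Panchenko, and E. Subag, *The generalized TAP free energy*, arXiv:1812.05066.
7. D. Belius and N. Kistler, Commun. Math. Phys. **367**, 991 (2019).
8. E. Subag, *Free energy landscapes in spherical spin glasses*, arXiv:1804.10576; *TAP approach for multi-species spherical spin glasses I*, arXiv:2111.07132.
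9. D. Belius, L. Fröber, and J. Ko, *TAP variational principle for the constrained overlap multiple spherical Sherrington–Kirkpatrick model*, arXiv:2304.04031.
10. D. Panchenko, *Free energy in the mixed $p$-spin models with vector spins*, arXiv:1512.04441.
11. H.-B. Chen and J.-C. Mourrat, *On the free energy of vector spin glasses with non-convex interactions*, arXiv:2311.08980.
12. H.-B. Chen, F.-H. Ho, and V. Issa, *Free energy of non-convex vector spin glasses*, arXiv:2610.18744.
13. F. Guerra, Commun. Math. Phys. **233**, 1 (2003).
14. F. Guerra and F. L. Toninelli, Commun. Math. Phys. **230**, 71 (2002).
15. M. Mézard, G. Parisi, and M. A. Virasoro, Europhys. Lett. **1**, 77 (1986); M. Aizenman, R. Sims, and S. L. Starr, Phys. Rev. B **68**, 214403 (2003).
16. A. El Alaoui and F. Krzakala, *Estimation in the spiked Wigner model: a short proof of the replica formula*, Proc. IEEE ISIT (2018).
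17. A. Ehrhard, Math. Scand. **53**, 281 (1983).
18. G. Paouris and P. Valettas, *A Gaussian small deviation inequality for convex functions*, arXiv:1611.01723.
19. W.-K. Chen, *A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses*, arXiv:2311.08351.
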